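\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ds}{\mathfrak{ds}}
\newcommand{\FZ}{\overline{\mathcal{F\!Z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{( #1 \mid #2 )}
\newcommand{\transp}[1]{{}^{t}\!#1}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\DMR}{DMR}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{coro}{Corollary}

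\title[Double zeta relations and Poisson brackets]{Double zeta relations and Poisson brackets:\\ a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Restricted even period polynomials parametrize two families of relations: those of Ihara, Takao and Schneps between Poisson brackets in the double shuffle Lie algebra, and those of Gangl, Kaneko and Zagier between formal double zeta values. Baumard and Schneps put the two families in bijection by identifying them with the kernels of a matrix and of its transpose. We give a short proof of their theorem, which assumes neither parametrization and yields both. No entry of the matrix is computed, and the transposed system is never solved. The bijection is the substitution $Z(r,s)\mapsto\binom{r+s-2}{r-1}\{f_r,f_s\}$.
\end{abstract}

\maketitle

\section{Introduction and background}\label{sec1}

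This section describes the space~$E_k$ of restricted even period polynomials and the two kinds of relations attached to it. It ends with a comparison between our proof of the Baumard--Schneps correspondence~\cite[theorem~3.1]{BS} and the earlier arguments. Throughout, $k\ge4$ is an even integer, and $(r,s)$ denotes a pair of positive integers with $r+s=k$. We write~$I$ for the set of such pairs in which $r$ and~$s$ are odd and at least~$3$.

\subsection{Restricted even period polynomials}

Let~$V$ be the space of homogeneous polynomials of degree $k-2$ in $\Q[X,Y]$. We call $F\in V$ \emph{even} or \emph{odd} according to its parity in~$X$, which is also its parity in~$Y$. Put $(\eps F)(X,Y)=F(Y,X)$, and call~$F$ \emph{symmetric} if $\eps F=F$ and \emph{antisymmetric} if $\eps F=-F$. Let $U\subset V$ be spanned by the monomials $X^{r-1}Y^{s-1}$ with $(r,s)\in I$. Thus~$U$ consists of the even polynomials vanishing at $(1,0)$ and $(0,1)$.

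\begin{defi}
The space~$E_k$ consists of the antisymmetric $P\in U$ such that
\begin{equation}\label{three}
P(X,Y)+P(X-Y,X)+P(Y,Y-X)=0.
\end{equation}
\end{defi}

By Eichler--Shimura theory, $E_k\otimes\mathbb{C}$ is isomorphic to the space of cusp forms of weight~$k$ on $\SL_2(\Z)$ (see~\cite{KZ,GKZ}); this fact will not be needed. It is convenient to merge the two defining conditions. For $P\in U$, set
\begin{equation}\label{G}
G_P(X,Y)=P(X-Y,Y)-P(X-Y,X)+P(Y,X).
\end{equation}
As~$P$ is even, $G_P+\eps G_P=P+\eps P$, so $G_P=0$ forces~$P$ to be antisymmetric. For antisymmetric~$P$, the left side of~\eqref{three} is~$-G_P$. Hence
\begin{equation}\label{EG}
E_k=\{P\in U\mid G_P=0\}.
\end{equation}

\subsection{Relations between Poisson brackets}\label{sec12}

Write $\scal{f}{w}$ for the coefficient of a word~$w$ in a polynomial or series~$f$ in non-commuting variables $x,y$. The \emph{depth} of a word is its degree in~$y$, and $f\equiv0\pmod{\text{depth }3}$ means that~$f$ contains no word of depth less than~$3$. Let~$D_f$ be the derivation of $\Q\langle x,y\rangle$ with $D_f(x)=0$ and $D_f(y)=[y,f]$. For Lie polynomials~$f$ and~$h$, the product~$\odot$ and the Poisson bracket are
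\[
f\odot h=fh+D_f(h),\qquad \{f,h\}=f\odot h-h\odot f.
\]

For each odd $n\ge3$, fix a homogeneous Lie polynomial~$f_n$ of degree~$n$ with $\scal{f_n}{x^{n-1}y}=1$. The case of interest is that of elements of the double shuffle Lie algebra~$\ds$ (see section~\ref{sec2}), but any choice is allowed. Ihara and Takao~\cite{Ih} counted the linear relations modulo depth~$3$ between the brackets $\{f_r,f_s\}$, and Schneps determined their coefficients.

\begin{thm}[\cite{Sch}]\label{thmS}
Let $a_{r,s}\in\Q$ be given for the pairs $(r,s)\in I$ with $r<s$. Then $\sum a_{r,s}\{f_r,f_s\}\equiv0\pmod{\text{\rm depth }3}$ if and only if the polynomial $\sum a_{r,s}(X^{r-1}Y^{s-1}-X^{s-1}Y^{r-1})$ belongs to~$E_k$.
\end{thm}

\subsection{Relations between double zeta values}

The double zeta values are the numbers $\zeta(r,s)=\sum_{m>n>0}m^{-r}n^{-s}$, $r\ge2$. We work with their formal versions $Z(r,s)$, in the algebra~$\FZ$ defined by the regularized double shuffle relations (see section~\ref{sec2}). For $P\in U$, write
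\begin{equation}\label{q}
P(X+Y,Y)=\sum_{r+s=k}\binom{k-2}{r-1}\,q_{r,s}\,X^{r-1}Y^{s-1},
\end{equation}
and let $q(P)\in\Q^I$ be the vector of those~$q_{r,s}$ with $(r,s)\in I$. The following result was proved by Gangl, Kaneko and Zagier in their formal double zeta space; the version in~$\FZ$ is that of~\cite{BS}.

\begin{thm}[\cite{GKZ,BS}]\label{thmG}
A vector $q\in\Q^I$ satisfies $\sum_I q_{r,s}Z(r,s)\in\Q\,Z(k)$ if and only if $q=q(P)$ for some $P\in E_k$.
\end{thm}

Baumard and Schneps connect theorems~\ref{thmS} and~\ref{thmG} by showing that the two spaces of relations are $\Ker A$ and $\Ker\transp A$ for one square matrix~$A$. Their proof takes as inputs theorem~\ref{thmS}, the spanning theorem~\cite[theorem~2]{GKZ} for odd double zetas, and the duality between formal zeta values and the enveloping algebra of~$\ds$. It then computes~$A$, finds $\Ker A$ from a block decomposition depending on~$k$ modulo~$4$, and finds $\Ker\transp A$ from the symmetry of a product of three matrices.

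Parts of this picture have since been treated in other ways. Brown~\cite{Br} reads theorem~\ref{thmS} from a polynomial formula for the bracket, and Tasaka~\cite[\S3.3]{Ta} determines $\Ker A$ using the action of $\PGL_2(\Z)$. On the zeta side, the motivic coaction turns vectors of $\Ker\transp A$ into relations (see~\cite[\S2]{MT}), and Charlton and Keilthy~\cite{CK} obtain the relations modulo products from the block filtration. A recent survey is contained in~\cite{Ba}.

Our proof rests on two observations. First, $A$ factors as $\eps(1-CB)$, where~$B$ is the change of variables~\eqref{q} and~$C$ is antisymmetrization. So the equation $AP=0$ itself says that~$P$ is antisymmetric and that~$C$ undoes~$B$ on~$P$. Second, there is no need to solve the transposed system, or to show directly that its solutions are relations. It is enough to prove the two easy inclusions
\[
q(E_k)\ \subset\ \{\text{double zeta relations}\}\ \subset\ \Ker\transp A,
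\]
because the outer spaces have the same dimension. This removes the spanning theorem, the enveloping algebra and both matrix computations of~\cite{BS}. It also makes it unnecessary to invoke motives or the converse part of~\cite[theorem~3]{GKZ}.

The individual calculations have precedents. The encoding of words in proposition~\ref{depth2} is the one used in~\cite[\S6]{Br}. Proposition~\ref{kerA} should be regarded as a version of Tasaka's proof, and its periodicity argument is a standard one. Propositions~\ref{dsh} and~\ref{forward} condense computations of~\cite{GKZ}, where one also finds that antisymmetrizing the~$q_{r,s}$ returns the coefficients of~$P$. What we contribute is the shorter route through them. The only result used without proof is Racinet's theorem~\ref{rac}, which also underlies~\cite{BS} and does not involve period polynomials.

\section{Formal zeta values and duality}\label{sec2}

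Let $\sha$ and~$*$ denote the shuffle and stuffle products.\footnote{Both have the empty word as unit. For letters $a,b$ one has $au\sha bv=a(u\sha bv)+b(au\sha v)$. With $y_i=x^{i-1}y$, one has $y_iu*y_jv=y_i(u*y_jv)+y_j(y_iu*v)+y_{i+j}(u*v)$.}

\begin{defi}
The commutative $\Q$-algebra~$\FZ$ is generated by symbols $Z(w)$, one for each word~$w$ in~$x,y$ and extended linearly, subject to $Z(\emptyset)=1$, $Z(x)=Z(y)=0$ and
\[
Z(u)Z(v)=Z(u\sha v),\qquad Z^*(u)Z^*(v)=Z^*(u*v).
\]
The last relation is imposed for words $u,v$ ending in~$y$. In it, for~$w$ not beginning with~$y$, we set
\[
Z^*(y^mw)=\sum_{j=0}^m c_j\,Z(y^{m-j}w),\qquad
\sum_{j\ge0}c_jt^j=\exp\sum_{n\ge2}\frac{(-1)^{n-1}}{n}Z(x^{n-1}y)\,t^n.
\]
We abbreviate $Z(n)=Z(x^{n-1}y)$ and $Z(r,s)=Z(x^{r-1}yx^{s-1}y)$.
\end{defi}

Since $c_1=0$, the maps $Z^*$ and~$Z$ agree on words not beginning with~$y^2$. Taking $u=x^{r-1}y$ and $v=x^{s-1}y$ therefore gives, for all $r,s\ge1$ with $r+s=k$,
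\begin{equation}\label{ds2}
\begin{aligned}
Z(r)Z(s)&=Z(r,s)+Z(s,r)+Z(k)\\
&=\sum_{j=1}^{k-1}\left[\binom{j-1}{r-1}+\binom{j-1}{s-1}\right]Z(j,k-j).
\end{aligned}
\end{equation}
We express these relations through the linear map
\[
z\colon V\longrightarrow\FZ/\Q\,Z(k),\qquad X^{r-1}Y^{s-1}\longmapsto\binom{k-2}{r-1}^{-1}Z(r,s).
\]

\begin{prop}\label{dsh}
Let $H\in V$ be symmetric. Then $z\bigl(H(X,X+Y)\bigr)=z(H)$. If~$H$ is also odd, then $z(H)=0$.
\end{prop}

\begin{proof}
Define~$\pi$ in the same way as~$z$, with $Z(r)Z(s)$ in place of $Z(r,s)$. By the binomial theorem,
\[
\binom{k-2}{r-1}X^{r-1}(X+Y)^{s-1}=\sum_{j=1}^{k-1}\binom{j-1}{r-1}\binom{k-2}{j-1}X^{j-1}Y^{k-j-1}.
\]
So~\eqref{ds2} gives $\pi(F)=z(F+\eps F)=z\bigl((F+\eps F)(X,X+Y)\bigr)$ for every monomial~$F$, hence for every $F\in V$. The choice $F=H/2$ proves the first assertion. It also reduces the second to Euler's relation $Z(r)Z(s)\in\Q\,Z(k)$ for even $r,s$, whose formal proof we recall.

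Put $\sigma=\sum_{j=1}^{k-1}Z(j,k-j)$. The case $r=1$ of~\eqref{ds2} gives $\sigma=Z(1,k-1)+Z(k)$. The sum of the first line of~\eqref{ds2} and the alternating sum of the second are
\[
\sum_{r+s=k}Z(r)Z(s)=2\sigma+(k-1)Z(k),\qquad
\sum_{r+s=k}(-1)^{r-1}Z(r)Z(s)=2Z(1,k-1).
\]
Their difference is $2\sum_{r\text{ even}}Z(r)Z(s)=(k+1)Z(k)$. This holds for all even $k\ge4$, so by induction each $Z(2m)$ is a positive rational multiple of $Z(2)^m$. Euler's relation follows.
\end{proof}

We turn to the dual side. For a commutative $\Q$-algebra~$K$, let $\DMR_0(K)$ be the set of series $\Phi\in K\langle\!\langle x,y\rangle\!\rangle$ with $\scal{\Phi}{xy}=0$ for which $Z(w)\mapsto\scal{\Phi}{w}$ defines an algebra homomorphism $\FZ\to K$. The space~$\ds$ consists of the polynomials $f\in\Q\langle x,y\rangle$ with $1+tf\in\DMR_0(\Q[t]/(t^2))$; these are Lie polynomials.

\begin{thm}[{\cite[th\'eor\`eme~I and \S5]{Ra}}]\label{rac}
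The set $\DMR_0(K)$ is a group under the law $\Phi\circledast\Psi=\Phi\cdot\Psi(x,\Phi^{-1}y\Phi)$. For every odd $n\ge3$, the space~$\ds$ contains a homogeneous element~$f$ of degree~$n$ with $\scal{f}{x^{n-1}y}=1$.
\end{thm}

Expositions can be found in~\cite{BCK} for the first statement and in~\cite{Ca} for the second. To a polynomial $P=\sum_I a_{r,s}X^{r-1}Y^{s-1}\in U$ we now attach
\[
g_P=\sum_I a_{r,s}\,f_r\odot f_s\in\Q\langle x,y\rangle.
\]

\begin{prop}\label{depth2}
Let $P\in U$.
\begin{enumerate}[\rm(i)]
\item The element~$g_P$ has no words of depth less than~$2$. Under the encoding $x^ayx^byx^c\mapsto X^aY^bT^c$, its depth~$2$ part is $G_P(X-T,Y-T)$.
\item There is a linear form~$\lambda_P$ on~$\FZ$ which kills~$Z(k)$ and sends each $Z(r,s)$ to the coefficient of $X^{r-1}Y^{s-1}$ in~$G_P$.
\end{enumerate}
\end{prop}

\begin{proof}
By linearity we may take $P=X^{r-1}Y^{s-1}$.

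(i) Put $e_n=\ad_x^{n-1}(y)$ for $n\ge1$. The part of~$f_n$ of depth at most~$1$ is~$e_n$, so
\[
f_r\odot f_s\equiv e_re_s+\ad_x^{s-1}(e_1e_r-e_re_1)\pmod{\text{depth }3}.
\]
The encoding sends $e_me_n$ to $(X-Y)^{m-1}(Y-T)^{n-1}$ and turns~$\ad_x$ into multiplication by $X-T$. The right side thus becomes
\[
P(X-Y,Y-T)+P(Y-T,X-T)-P(X-Y,X-T)=G_P(X-T,Y-T).
\]

(ii) This assertion does not mention the~$f_n$, so we may choose them in~$\ds$. Over $K=\Q[t,u]/(t^2,u^2)$ we have $(1+tf_r)^{-1}y(1+tf_r)=y+t[y,f_r]$, whence
\[
(1+tf_r)\circledast(1+uf_s)=1+tf_r+uf_s+tu\,f_r\odot f_s.
\]
By theorem~\ref{rac}, this series defines a homomorphism $\FZ\to K$. Its coefficient of~$tu$ is a linear form $Z(w)\mapsto\scal{g_P}{w}$, which has the required values by~(i) with $T=0$.
\end{proof}

\section{The main result}\label{sec3}

Following~\cite{BS}, let~$A$ be the $I\times I$ matrix whose entry in row $(r,s)$ and column $(r',s')$ is $\scal{f_{r'}\odot f_{s'}}{x^{r-1}yx^{s-1}y}$. We identify a relation with its vector of coefficients, and~$U$ with~$\Q^I$ by means of the monomial basis. The next statement contains theorem~3.1 of~\cite{BS}, together with its explicit form given in propositions~3.2 and~3.4 there and their corollaries.

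\begin{thm}\label{main}
Let $k\ge4$ be even.
\begin{enumerate}[\rm(i)]
\item For $P=\sum_I a_{r,s}X^{r-1}Y^{s-1}\in U$, we have
\[
g_P\equiv0\pmod{\text{\rm depth }3}\iff AP=0\iff P\in E_k.
\]
When these conditions hold, $g_P=\sum_{r<s}a_{r,s}\{f_r,f_s\}$.
\item For $q\in\Q^I$, we have
\[
\sum_I q_{r,s}Z(r,s)\in\Q\,Z(k)\iff\transp A\,q=0\iff q\in q(E_k).
\]
\item The map $P\mapsto q(P)$ is a bijection from the relations between Poisson brackets in~{\rm(i)} to the relations between double zetas in~{\rm(ii)}. Its inverse is the substitution
\[
Z(r,s)\longmapsto\binom{k-2}{r-1}\{f_r,f_s\}.
\]
\end{enumerate}
\end{thm}

We shall find $\Ker A$, produce a double zeta relation from each of its elements, and count dimensions. Let $\pr\colon V\to U$ be the projection which deletes the monomials not in~$U$; it commutes with~$\eps$. Define two endomorphisms of~$U$ by
\[
BP=\pr\bigl(P(X+Y,Y)\bigr),\qquad CP=P-\eps P.
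\]
With $q=q(P)$, formula~\eqref{q} says that
\begin{equation}\label{Bq}
BP=\sum_I\binom{k-2}{r-1}q_{r,s}X^{r-1}Y^{s-1},\qquad z(BP)=\sum_I q_{r,s}Z(r,s).
\end{equation}

By proposition~\ref{depth2}(i) with $T=0$, we have $AP=\pr G_P$. The first term $P(X-Y,Y)$ of~\eqref{G} comes from $P(X+Y,Y)$ by changing the sign of~$X$, so its projection is~$BP$. The polynomial $P(X-Y,X)$ is its image under~$\eps$. Therefore
\begin{equation}\label{factor}
A=B-\eps B+\eps=\eps\,(1-CB).
\end{equation}

\begin{prop}\label{kerA}
We have $\Ker A=E_k$.
\end{prop}

\begin{proof}
In view of~\eqref{EG} and $AP=\pr G_P$, we must show that $AP=0$ implies $G_P=0$. If $AP=0$, then $P=CBP$ by~\eqref{factor}, so~$P$ is antisymmetric and
\[
G_P(X,Y)=P(X-Y,Y)+P(Y,X)+P(X,X-Y).
\]
As~$P$ is even and antisymmetric, this gives $G_P(Y-X,Y)=-G_P(X,Y)$. It also gives $G_P(1,0)=G_P(0,1)=0$, because~$P$ vanishes at $(1,0)$, $(0,1)$ and $(1,1)$. So the even part of~$G_P$ lies in~$U$, and equals $\pr G_P=0$. Thus~$G_P$ is odd, and
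\[
G_P(X+Y,Y)=-G_P(-X,Y)=G_P(X,Y).
\]
Hence $G_P(m,1)=G_P(0,1)=0$ for every integer~$m$, and $G_P=0$.
\end{proof}

\begin{prop}\label{forward}
If $P\in E_k$, then $z(BP)=0$.
\end{prop}

\begin{proof}
Write $P(X\pm Y,Y)=Q^+\pm Q^-$ with $Q^+$ even and $Q^-$ odd. Since $P(1,0)=P(1,1)=0$, the polynomial~$Q^+$ lies in~$U$, so $Q^+=BP$. The equation $G_P=0$ reads
\begin{equation}\label{lewis}
P(X-Y,Y)-P(X-Y,X)=P(X,Y),
\end{equation}
and its odd part says that~$Q^-$ is symmetric. Consider the symmetric polynomial $H=P(X-Y,Y)+P(X-Y,X)$. Using~\eqref{lewis} for the first line and the definition of~$H$ for the second, we get
\begin{align*}
H(X,Y)&=2P(X-Y,Y)-P(X,Y),\\
H(X,X+Y)&=P(Y,X+Y)+P(Y,X)=-P(X+Y,Y)-P(X,Y).
\end{align*}
Subtracting gives
\[
H(X,Y)-H(X,X+Y)=3Q^+-Q^-.
\]
By proposition~\ref{dsh}, the map~$z$ kills both the left side and~$Q^-$. So it kills~$Q^+$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
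By proposition~\ref{depth2}(i), $g_P$ vanishes modulo depth~$3$ exactly when $G_P=0$. The equivalences in~(i) now follow from~\eqref{EG} and proposition~\ref{kerA}, and the expression by brackets from the antisymmetry of~$P$.

Let $\mathcal R\subset\Q^I$ be the space of vectors~$q$ with $\sum_I q_{r,s}Z(r,s)\in\Q\,Z(k)$. Applying~$\lambda_P$ to such a relation shows that~$q$ is orthogonal to~$AP$ for every $P\in U$, that is, $\transp A\,q=0$. Together with proposition~\ref{forward} and~\eqref{Bq}, this gives
\[
q(E_k)\subset\mathcal R\subset\Ker\transp A.
\]
For $P\in E_k=\Ker A$ and $q=q(P)$, formulas~\eqref{factor} and~\eqref{Bq} yield
\begin{equation}\label{inverse}
P=CBP=\sum_I\binom{k-2}{r-1}q_{r,s}\,(X^{r-1}Y^{s-1}-X^{s-1}Y^{r-1}),
\end{equation}
so $P\mapsto q(P)$ is injective on~$E_k$. Since~$A$ is square, we conclude that
\[
\dim q(E_k)=\dim\Ker A=\dim\Ker\transp A.
\]
Both inclusions are therefore equalities. This proves~(ii) and the bijectivity in~(iii). Finally, \eqref{inverse} gives $g_P=\sum_I\binom{k-2}{r-1}q_{r,s}\{f_r,f_s\}$ term by term, which is the stated inverse.
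\end{proof}

\begin{coro}
Theorems~\ref{thmS} and~\ref{thmG} hold.
\end{coro}

\begin{proof}
The first is part~(i) for antisymmetric~$P$, and the second is contained in part~(ii). Neither was used above.
\end{proof}

The real multiple zeta values satisfy the defining relations of~$\FZ$ (see~\cite[\S2]{Ra}), so the relations~$q(P)$ for $P\in E_k$ also hold between the numbers $\zeta(r,s)$ and~$\zeta(k)$. As in~\cite{BS}, the absence of further relations is proved for formal values only.

\begin{ex}
The space~$E_{12}$ is spanned by $P=X^2Y^2(X^2-Y^2)^3$. We find
\[
P(X+Y,Y)=X^8Y^2+8X^7Y^3+25X^6Y^4+38X^5Y^5+28X^4Y^6+8X^3Y^7.
\]
The odd part is symmetric, and the even part is $BP=X^8Y^2+25X^6Y^4+28X^4Y^6$. Dividing its coefficients by $45$, $210$, $210$ and multiplying by~$1260$, we obtain
\[
28\,Z(9,3)+150\,Z(7,5)+168\,Z(5,7)\in\Q\,Z(12).
\]
The substitution in~(iii) turns this combination into $1260$ times
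\[
\{f_9,f_3\}+25\,\{f_7,f_5\}+28\,\{f_5,f_7\}=-\{f_3,f_9\}+3\,\{f_5,f_7\},
\]
whose vanishing modulo depth~$3$ is Ihara's relation.
\end{ex}

\begin{rem}
Formula~\eqref{factor} also explains the symmetric matrix of~\cite[proposition~3.3]{BS}, which we did not need. Give~$U$ the symmetric bilinear form $\langle X^aY^b,X^cY^d\rangle=\delta_{a,d}\,a!\,b!$. Then~$C$ is self-adjoint. So is~$B$, since $\langle B(X^aY^b),X^cY^d\rangle$ equals $a!\,c!/(a+c-k+2)!$ when $a+c\ge k-2$ and vanishes otherwise. Up to the factor $(k-2)!$, the matrix in question is that of the form $\langle(B-BCB)P,P'\rangle$. Moreover, the adjoint of $1-CB$ is $1-BC$. The correspondence is thus an instance of the general fact that~$B$ and~$C$ induce inverse bijections between $\Ker(1-CB)$ and $\Ker(1-BC)$.
\end{rem}

\begin{rem}
Theorem~\ref{rac} serves only to make~$\lambda_P$ compatible with the double shuffle relations of higher depth. Its compatibility with~\eqref{ds2} is elementary: it amounts to the identities
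\[
P+\eps P=G_P+\eps G_P=G_P(X+Y,Y)+G_P(X+Y,X),
\]
which follow at once from~\eqref{G}. Consider the formal double zeta space of~\cite{GKZ}, in which the products $Z(r)Z(s)$ are symbols and~\eqref{ds2} are the only relations. There the same proof gives theorem~\ref{main}, with $\Q\,Z(k)$ replaced by the span of~$Z(k)$ and the products with $r,s$ even, and it uses no outside result.
\end{rem}

\end{document}
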